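# Condensation onto one, several or many hubs in a directed network with weighted links

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the phase diagram of the rewiring model of Angel, Hanney and Evans when heavy links and strong nodes both attract weight. The original theory required one of the two attractions to be absent. For a network of $L$ nodes with link attraction $b$ and node attraction $a\sim cL$, $c>0$, a single hub forms above an explicit critical density as soon as $b+c>1$. Weaker node attraction gives new phases when $b>2$. For $1\ll a\ll L/\ln L$, the excess weight is shared among about $L/(a\ln a)$ hubs. On the scale $L/\ln L$ there is an infinite sequence of discontinuous transitions, from $K+1$ equal hubs to $K$, at $a\ln a/L=\ln(1+1/K)$. We also show that the unexplained hubs in the original simulations vanish as $L\to\infty$ at fixed parameters. All results are proved in the canonical ensemble.

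## 1 Introduction

A network whose links are repeatedly rewired can develop a hub, a node that holds a finite fraction of all links [1, 2]. The mechanism is that of condensation in the zero-range process (ZRP) [3, 4]. If particles leave a site of occupancy $n$ at rate $1+b/n$ with $b>2$, all mass in excess of the density $1/(b-2)$ collects on one site [5, 6].

Angel, Hanney and Evans [7] extended this picture to weighted directed networks. Their model is a ZRP with as many species as sites. It contains an attraction towards heavy links and an attraction towards strong nodes. With only the first present, they found *site condensation* for $b>2$. With only the second present, at strength $cL$, a grand canonical argument gave *column condensation* for $c>1$. With both present, their simulations showed several hubs, and they left open whether this is a true condensation or a finite-size effect.

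Related work has developed in two directions. For two species, the phase diagram [8], the equivalence of ensembles [9] and metastability [10] have been studied. There the number of conservation laws is fixed, whereas here it diverges. For one species, multiple condensates arise when the rates increase beyond a size-dependent cut-off [11], or when the weights have a size-dependent perturbation [12]. Specially constructed decreasing rates can also give a random number of condensates along a subsequence of sizes [13]. To our knowledge, the network with both attractions has not been solved.

Our aim is to solve it. The main findings are these:

1. The two attractions cooperate, and the condition $c>1$ extends to $c>0$, $b+c>1$.
2. Between site and column condensation lies a phase with exactly $K$ equal hubs, for every $K$. The rates are decreasing and have no cut-off.
3. A node attraction that does not grow with $L$ never produces a hub.

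Section 2 defines the model and Section 3 states the results. Section 4 derives them, chiefly through a mapping of the condensate positions to an urn model. Section 5 gives generalisations and Section 6 concludes. Two proofs are placed in appendices.

## 2 Model

The link from node $k$ to node $l$ has integer weight $n_{kl}\ge0$, where $1\le k,l\le L$. Every node has out-strength $\sum_l n_{kl}=M$. The in-strength of node $l$ is $X_l=\sum_k n_{kl}$. A unit of weight on the link $(k,l)$ is redirected to a random new target at rate $u^s(n_{kl})u^c(X_l)$, where $u^s(0)=0$ and otherwise

$$
u^s(n)=1+\frac bn,\qquad u^c(X)=1+\frac{a}{\max(X,L)}. \tag{1}
$$

As in [7], we also regard $n_{kl}$ as a number of particles in row $k$ and column $l$. Particles hop within rows, and the rows interact through the column sums.

We fix $b\ge0$ and let $L\to\infty$, with $M/L\to\rho\in(0,\infty)$ and $a/L\to c\in[0,\infty)$, where $a=a_L\ge0$. The three simulations of [7] are of this form, with $L=100$ and $(b,a)=(4,0)$, $(0,1.05L)$ and $(2.5,16)$.

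Throughout, "whp" means with steady-state probability tending to one. Error terms are uniform in node labels. The positive constants $C$ and $\kappa$ do not depend on $L$ and may change from line to line.

## 3 Phases

### 3.1 Critical density

The single-site quantities of the ordinary ZRP are

$$
f(n)=\prod_{i=1}^n\frac{i}{i+b}\sim\Gamma(b+1)n^{-b},\qquad G(\zeta)=\sum_{n\ge0}f(n)\zeta^n,\qquad \nu_\zeta(n)=\frac{f(n)\zeta^n}{G(\zeta)}.
$$

As $\zeta\uparrow1$, the mean of $\nu_\zeta$ increases to $\rho_s$, which is $1/(b-2)$ for $b>2$ and infinite otherwise [4]. Let $\zeta(x)$ be the value at which the mean is $x$, with $\zeta(x)=1$ for $x\ge\rho_s$. Define

$$
u(x)=1+\frac{c}{\max(x,1)},\qquad z(x)=u(x)\zeta(x),\qquad \rho_c=\inf\{x>0:z(x)\ge1\}. \tag{2}
$$

We write $\beta=\max(1-b,0)$ and $\Delta=\rho-\rho_c$.

**Lemma 1.** *The function $z$ increases strictly on $(0,\rho_c)$ and is at least $1$ beyond $\rho_c$. If $c>\beta$, then $\rho_c$ is the unique root of $z(x)=1$, and $\rho_c<\rho_s$. If $c=0$, then $\rho_c=\rho_s$. If $0<c\le\beta$ and $(b,c)\ne(0,1)$, then $\rho_c=\infty$.*

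**Theorem 1.** *If $\rho<\rho_c$, then whp every node has in-strength $(\rho+o(1))L$ and every link has weight $O(\ln L)$.*

### 3.2 Column condensation

We say that the network is in a *$K$-hub state* if there is a set $H$ of $K$ nodes with the following properties.

- Each $h\in H$ has $X_h=(\Delta/K+o(1))L^2$, and every other node has $X_l=(\rho_c+o(1))L$.
- Every node has one outgoing link of weight $(\Delta+o(1))L$, and this link ends in $H$. All other links have weight $o(L)$.

The heavy links then divide the nodes into $K$ groups of asymptotically equal size.

**Theorem 2.** *If $c>0$, $b+c>1$ and $\rho>\rho_c$, then whp the network is in a $1$-hub state.*

For $b=0$ this proves the prediction of [7] and gives $\rho_c=1/c$. It also covers cases such as $b=c=3/4$, where neither attraction alone causes condensation at any density.

### 3.3 Site condensation

The other condensed case is $c=0$, $b>2$, $\rho>\rho_s$, which we call *weak coupling*. Put $\psi(x)=x$ for $x\le1$ and $\psi(x)=1+\ln x$ for $x>1$.

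**Theorem 3.** *At weak coupling with $a$ constant, whp all but $o(L)$ nodes have an outgoing link of weight $(\Delta+o(1))L$. If $m_l$ of these links end at node $l$, then*

$$
\sum_l\bigl|X_l-(\rho_s+\Delta m_l)L\bigr|=o(L^2). \tag{3}
$$

*The fraction of nodes with $m_l=m$ tends to*

$$
\pi(m)\propto\frac{\lambda^m}{m!}\,e^{-a\psi(\rho_s+\Delta m)}, \tag{4}
$$

*where $\lambda$ is chosen so that $\pi$ has mean one. In particular, no set of $o(L)$ nodes receives a finite fraction of the weight.*

These results answer the question raised in [7]. The simulation with several hubs had $b=2.5$, $a=16$ and $\rho=1.75<\rho_s=2$. By Theorem 1, both its hubs and its condensed links disappear as $L\to\infty$. By Theorem 3, taking $\rho>2$ restores the condensed links but not the hubs.

### 3.4 Further behaviour: several hubs

Several hubs do survive the limit if $a$ grows more slowly than $L$.

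**Theorem 4.** *Consider weak coupling with $a\to\infty$, and put $\gamma=a\ln a/L$. The following hold whp.*

*(i) If $\gamma\to0$, there is a set $H$ of $K=(1+o(1))L/(a\ln a)$ nodes such that*

$$
\sum_{h\in H}\Bigl|X_h-\frac{\Delta L^2}{K}\Bigr|+\sum_{l\notin H}|X_l-\rho_sL|=o(L^2).
$$

*(ii) If $\gamma\to\gamma_\infty\in(\ln2,\infty]$, the network is in a $1$-hub state. For $K\ge2$, it is in a $K$-hub state if*

$$
\ln\frac{K+1}{K}<\gamma_\infty<\ln\frac{K}{K-1}. \tag{5}
$$

*(iii) If $\gamma\to\ln(1+1/K)$, the network is in a $K$-hub or a $(K+1)$-hub state. Let*

$$
\Theta_K=\frac La\ln\frac{K+1}{K}-\ln(\Delta L)-1+\psi(\rho_s)+\ln\frac{(K+1)^{K+1}}{K^K}. \tag{6}
$$

*There are $K$ hubs if $\limsup\Theta_K<0$, and $K+1$ hubs if $\liminf\Theta_K>0$.*

The mechanism is entropic. Each of the $L$ row condensates can choose any of the $K$ hubs, which gives a factor $K^L$. Each hub costs a factor of about $e^{-\gamma L}$. The network therefore maximises $\ln K-\gamma K$. To leading order $K$ is independent of the density, in contrast with [11].

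## 4 Theory

We use the local limit theorem, Hoeffding's inequality [14], and the Chernoff bound for the lower tail of a sum of independent non-negative variables. We also use Harris's inequality [15]: if $A$ is a bounded increasing function and $B$ a bounded decreasing function of independent variables, then $\mathbb E[AB]\le\mathbb EA\,\mathbb EB$. The inequality is reversed if both are decreasing.

### 4.1 Steady state

Detailed balance gives [7]

$$
P(n)=\frac1Z\prod_{k,l}f(n_{kl})\prod_l e^{-V(X_l)},\qquad V(X)=\sum_{i=1}^X\ln u^c(i), \tag{7}
$$

on arrays with all row sums equal to $M$. We interpolate $V$ linearly. It is non-decreasing and concave, with $V(0)=0$ and slope at most $a/L$. Expanding the logarithm gives, uniformly in $x\ge0$,

$$
V(xL)=a\psi(x)+O\bigl(a(1+a)/L\bigr). \tag{8}
$$

The asymptotics of $f$ give

$$
G(e^{-1/x})\le Cx^\beta\ln x\qquad(x\ge2). \tag{9}
$$

*Proof of Lemma 1.* Put $\chi(x)=\max(x,1)\,(1/\zeta(x)-1)$, so that

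$$
\frac1{z(x)}-1=\frac{\chi(x)-c}{\max(x,1)+c}. \tag{10}
$$

For $x<\rho_s$, the recursion $(n+1+b)f(n+1)=(n+1)f(n)$ yields

$$
x\Bigl(\frac1\zeta-1\Bigr)=1-b\sum_n\nu_\zeta(n)\frac{n+1}{n+1+b}.
$$

The right side decreases with $\zeta$, strictly if $b>0$. If $b\le1$, it tends to $1-b$ as $\zeta\uparrow1$, because the mass of $\nu_\zeta$ escapes to infinity. If $b>1$, the left side tends to zero by dominated convergence.

Thus $\chi$ decreases continuously from $\infty$ to $\beta$, and strictly while it exceeds $\beta$. It attains $\beta$ only for $b>2$, at $x=\rho_s$, and for $b=0$, at $x=1$. All the claims follow from (10). ∎

### 4.2 Grand canonical ensemble

Let $\bar\rho=\min(\rho,\rho_c)$ and $\bar z=z(\bar\rho)$. The grand canonical law of one column is

$$
Q(\underline n)=\Xi^{-1}\bar z^Xe^{-V(X)}\prod_kf(n_k),\qquad X=\sum_kn_k.
$$

The steady state is $Q^{\otimes L}$ conditioned on the row sums.

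Write $q(X)=f^{*L}(X)e^{-V(X)}$, where $f^{*L}$ is the $L$-fold convolution, and let $g(x)=-\int_0^x\ln z(y)\,dy$. The bound $f^{*L}(X)\le G(\zeta)^L\zeta^{-X}$ at $\zeta=\zeta(X/L)$ gives $q(xL)\le e^{Lg(x)+o(L)}$ for bounded $x$. By the local limit theorem, this is an equality on compact subsets of $(0,\rho_s)$.

Assume the hypotheses of Theorem 1 or Theorem 2. By Lemma 1, $g(x)+x\ln\bar z$ has its unique maximum at $\bar\rho$. For large $x$, take instead $\zeta=\sqrt{\bar z}$ in the first case. In the second case take $\zeta=e^{-1/x}$; then (8), (9) and $c>\beta$ give $q(xL)\le x^{-\kappa L}$. Hence, for each $\delta>0$,

$$
Q(X)\le e^{-\kappa(L+X)}\quad\text{if }|X/L-\rho|>\delta\qquad(\rho<\rho_c), \tag{11}
$$

$$
Q(|X/L-\rho_c|>\delta)\le e^{-\kappa L},\qquad Q(X>L^{5/4})\le L^{-\kappa L}\qquad(\rho>\rho_c). \tag{12}
$$

Given $X$, with $X/L$ near $\bar\rho$, the entries are independent variables with exponential tails, conditioned on an event of probability at least $\kappa L^{-1/2}$. For such $X$, therefore,

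$$
Q\bigl(\max_kn_k\le\sqrt L\bigm|X\bigr)\to1. \tag{13}
$$

These estimates alone do not determine the canonical state. The $L$ row constraints can cost a factor $L^{-CL}$, which is as much as a hub. Appendix A overcomes this in the fluid phase and proves Theorem 1. For the condensed phases we use the following lemma, proved in Appendix B.

**Lemma 2.** *Assume either the hypotheses of Theorem 2, or weak coupling with $a\ge\kappa L/\ln L$. Let $H=\{l:X_l>L^{5/4}\}$. Suppose that whp $|H|\le C$ and $\sum_{l\notin H}|X_l-\rho_cL|=o(L^2)$.*

*(a) Whp every row has $(\Delta+o(1))L$ particles in $H$, and all entries outside $H$ are at most $L^{2/5}$.*

*(b) Suppose also that whp $\min_{h\in H}X_h\ge\kappa L^2$, and that either $b>2$ or whp $|H|=1$. Then whp every row has an entry $(\Delta+o(1))L$, and every $l\notin H$ has $X_l=(\rho_c+o(1))L$.*

### 4.3 Column condensation

*Proof of Theorem 2.* Let $J$ maximise $q$ on $\{0,\dots,M\}$. By (12), $q(J)\ge\Xi/(2M+2)$. By concavity of $V$, the arrays with all row sums $J$ have total weight at least $q(J)^L$. Adding $M-J$ to every entry of the last column gives

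$$
Z\ge q(J)^Lf(M)^Le^{-V(LM)}\ge\Xi^LL^{-CL}.
$$

Thus $P\le L^{CL}Q^{\otimes L}$. By (12) and a union bound, whp boundedly many columns exceed $L^{5/4}$. Likewise, for each $\delta$, only $O(\ln L)$ columns have $|X_l/L-\rho_c|>\delta$. So Lemma 2(a) applies.

Fix $H$, with $|H|=K\ge2$, and fix the entries outside $H$, leaving at least $\Delta L/2$ particles per row. We bound the total weight of the fillings of $H$. Specify the column sums $X_h=x_hL$, for which there are polynomially many choices. Mark a largest entry of each row within $H$, for which there are $K^L$ choices.

A marked entry is determined by the unmarked ones. It is at least $\kappa L$, so its weight is at most $CL^{-b}$. If column $h$ has $m_h$ marks, its unmarked entries sum to at most $x_hL$. By (9), their total weight is at most

$$
e^LG(e^{-1/x_h})^{L-m_h}\le x_h^{\beta(L-m_h)}L^{o(L)}.
$$

Since $x_h\ge\kappa m_h$ and $\sum_h m_h=L$, convexity gives $\prod_hx_h^{m_h}\ge(\kappa L/K)^L$. Also $e^{-V(X_h)}=x_h^{-cL}L^{o(L)}$. The weight of the fillings is therefore at most

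$$
L^{-(b+\beta)L+o(L)}\prod_hx_h^{-(c-\beta)L}\le L^{-(b+c)L-(c-\beta)L/4+o(L)},
$$

because one $x_h$ is at least $\kappa L$ and another exceeds $L^{1/4}$.

Now merge the columns of $H$ into one of them, leaving the others empty. This single filling has weight at least $f(M)^Le^{-V(LM)}=L^{-(b+c)L+o(L)}$. There are polynomially many sets $H$, and $c>\beta$, so $P(K\ge2)\to0$. Lemma 2(b) completes the proof. ∎

### 4.4 Mapping to an urn model

For the rest of Section 4 we assume weak coupling. Write $\nu=\nu_1$. Let $\mathbb P$ and $\mathbb E$ refer to independent entries with law $\nu$, and let $S_j$ be a sum of $j$ such entries. Define

$$
p=\nu(\lfloor\Delta L\rfloor),\qquad \xi=\mathbb Ee^{-V(S_L)},\qquad w_t(m)=\xi^{-1}\mathbb Ee^{-V(S_{L-m}+tLm)}.
$$

Jensen's inequality gives

$$
\xi\,w_t(m)\ge e^{-V((\rho_s+tm)L)},\qquad 1\ge\xi\ge e^{-V(\rho_sL)}\ge e^{-a\rho_s}. \tag{14}
$$

We give each array the weight $W=(p\xi)^{-L}\prod\nu(n_{kl})\prod e^{-V(X_l)}$, which is proportional to (7). Let $\hat Z$ be the total weight.

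Choose $\eta\in(0,\Delta/2)$ so small that

$$
\mathbb P\Bigl(\sum_{l=1}^L\min(n_l,\eta L)\ge M\Bigr)\le pL^{-2}. \tag{15}
$$

To see that this is possible, take $1<s<\min(2,b-1)$ and $\theta=(s-1)\ln L/(2\eta L)$. The inequality $e^x\le1+x+x^se^x$ for $x\ge0$ gives $L\ln\mathbb Ee^{\theta\min(n,\eta L)}\le\theta\rho_sL+o(1)$. The probability in (15) is then at most $L^{-(s-1)\Delta/(2\eta)+o(1)}$.

As in the single-species theory [6], we separate out the largest entry of each row. If it is at least $\eta L$, mark it and let $\sigma(k)$ be its column, breaking ties to the left. Otherwise put $\sigma(k)=0$. We call $\sigma$ the *pattern*. Put $m_l=|\sigma^{-1}(l)|$ for $0\le l\le L$, and let $W(\sigma)$ be the total weight of arrays with pattern $\sigma$.

**Lemma 3.** *Uniformly in $\sigma$,*

$$
W(\sigma)\le e^{o(L)}L^{-2m_0}\prod_{l\ge1}w_\eta(m_l), \tag{16}
$$

$$
W(\sigma)\ge e^{-o(L)}\prod_{l\ge1}w_{2\rho}(m_l)\qquad\text{if }m_0=0. \tag{17}
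$$

*If $a$ is constant, both bounds hold with $w_\Delta$.*

The row condensates thus behave as labelled balls in an urn model of the Ehrenfest class [16].

*Proof.* Let $U_k$ and $Y_l$ be the sums of the unmarked entries in row $k$ and column $l$. The marked entry is $N_k=M-U_k$, so $W(\sigma)$ is an expectation over the unmarked entries.

*Upper bound.* A marked row contributes at most $\nu(\max(N_k,\lceil\eta L\rceil))$. This increases with $U_k$ and is at most $Cp$. By the law of large numbers, its mean is $(1+o(1))p$. An unmarked row contributes at most the indicator of the increasing event in (15). Column $l$ contributes at most the decreasing function $e^{-V(Y_l+\eta Lm_l)}$.

Harris's inequality separates the product of the row factors from the product of the column factors. The first expectation factorises over rows and the second over columns. This gives (16).

For constant $a$, use $e^{-V(Y_l+\Delta Lm_l)}$ for the columns. Since $V$ has slope at most $a/L$, this costs a factor $\exp\{a[\Delta-\max(N_k/L,\eta)]_+\}$ in each marked row. That factor is bounded, increases with $U_k$ and tends to one in probability, so the same argument applies.

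*Lower bound.* Put $t=2\rho$ and fix $\delta\in(0,\Delta/4)$. Let $\tilde{\mathbb P}$ be the law of the unmarked entries reweighted by $\prod_le^{-V(Y_l+tLm_l)}$.

Let $A$ be the event that all unmarked entries are below $\eta L$ and all $U_k\le(\rho_s+\delta)L$. It is decreasing, so $\tilde{\mathbb P}(A)\ge\mathbb P(A)=e^{-o(L)}$.

Let $B$ be the event that more than $\delta L$ rows have $U_k<(\rho_s-\delta)L$. The lower-tail bound gives $\mathbb P(B)\le e^{-\kappa L^2}$. By (14), the density of $\tilde{\mathbb P}$ is at most $e^{a(\rho_s+t)L}=e^{o(L^2)}$. Hence $\tilde{\mathbb P}(A\setminus B)\ge e^{-o(L)}$.

On $A\setminus B$ the completed array has pattern $\sigma$, with $X_l\le Y_l+tLm_l$ and $\prod_k\nu(N_k)\ge p^Le^{-C\delta L}$. Letting $\delta\to0$ gives (17).

For constant $a$, take $t=\Delta$. On $A\setminus B$ we have $\sum_k(N_k-\Delta L)_+\le C\delta L^2$, so the column factors lose at most a further $e^{-Ca\delta L}$. ∎

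**Lemma 4.** *Suppose that the upper bounds of Lemma 3, summed over all patterns, are at most $e^{o(L)}\hat Z$, and that $m_0=o(L)$ whp. Then whp (3) holds, and all but $o(L)$ marked entries equal $(\Delta+o(1))L$.*

*Proof.* The condition $N_k<(\Delta-\delta)L$ is increasing in $U_k$, and imposing it reduces the mean row factor to $o(p)$. The probability that $\delta L$ rows satisfy it is thus at most $2^Le^{o(L)}\,o(1)^{\delta L}\to0$.

Next, $\sum_lV(X_l)\le aM$ and $\mathbb P(S_L=M)\ge\nu(M)\mathbb P(S_{L-1}\le M)\ge\kappa L^{-b}$. Hence $P\le e^{o(L^2)}\mathbb P$. By the lower-tail bound, in all but $o(L)$ columns the entries below $\eta L$ sum to at least $(\rho_s-o(1))L$.

These two lower bounds account for all but $o(L^2)$ of the $LM$ particles. Both are therefore attained up to a total error $o(L^2)$. ∎

### 4.5 Site condensation

*Proof of Theorem 3.* For fixed $m$, (8) and the law of large numbers give

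$$
w_\Delta(m)\to w(m)=e^{-a[\psi(\rho_s+\Delta m)-\psi(\rho_s)]}.
$$

By (14), $|\ln w_\Delta(m)|\le C\ln(2+m)$, and the same bound holds for $w$. Columns with $m_l>R$ therefore contribute $O(L\ln R/R)$ to the logarithm of either product. Letting $R\to\infty$ gives $\prod w_\Delta(m_l)=e^{o(L)}\prod w(m_l)$ uniformly.

There are $L!/\prod_{l\ge0}m_l!$ patterns with given occupations. Up to a common constant and a factor $e^{o(L)}$, their weight is at most $(\lambda/L^2)^{m_0}\prod_{l\ge1}\pi(m_l)$, with equality when $m_0=0$. By the local limit theorem, $\pi^{\otimes L}(\sum m_l=L)\ge\kappa L^{-1/2}$. Hence the upper bounds sum to at most $e^{o(L)}\hat Z$, and

$$
P(m_1,\dots,m_L)\le e^{o(L)}\prod_l\pi(m_l).
$$

Hoeffding's inequality shows that the empirical law of the $m_l$ tends to $\pi$. Since $\pi$ has mean one and $\sum_{l\ge0}m_l=L$, it follows that $m_0=o(L)$ and that any $o(L)$ columns carry $o(L)$ marks. Lemma 4 completes the proof. ∎

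### 4.6 The number of hubs

*Proof of Theorem 4(i) and (ii).* For $m\ge1$, (8) and (14) give

$$
w_{2\rho}(m)\ge e^{-a(\ln m+C)},\qquad w_\eta(m)\le e^{-a(\ln m-C)},\qquad w_\eta(m)\le e^{-\kappa a(1+\ln m)}. \tag{18}
$$

For large $m$, the third bound follows from the second. For bounded $m$, it follows because $S_{L-m}+\eta Lm\ge(\rho_s+\eta/2)L$ except with probability $e^{-\kappa L}$, while $\xi\ge e^{-V(\rho_sL)}$.

*Lower bound on $\hat Z$.* Let

$$
\Lambda=\max_{K\ge1}\,[\ln(K\gamma)-K\gamma].
$$

Taking $K=\lceil1/\gamma\rceil$ shows that $\Lambda\ge-1-\gamma$. A maximiser $K_*$ is at most $1+1/\gamma$, so $K_*a=o(L)$. Sum (17) over the $K_*^L$ patterns with values in $\{1,\dots,K_*\}$. By (18) and concavity of the logarithm,

$$
\ln\hat Z\ge L\ln K_*-K_*a\,[\ln(1+L/K_*)+C]-o(L).
$$

Since $K_*a\ln(L/(K_*a))=o(L)$, this gives

$$
L^{-1}\ln(\gamma^L\hat Z)\ge\Lambda-o(1). \tag{19}
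$$

*Upper bound.* Call column $l$ a hub if $m_l\ge a$. Suppose that there are $K$ hubs, carrying $N$ marks in all. Put

$$
r=L-N,\qquad y=K\gamma,\qquad D=\sum_{\text{hubs}}\frac{m_h}N\ln\frac{Km_h}N\ge0.
$$

The number of patterns with given occupations is at most $\prod_{l\ge0}(L/m_l)^{m_l}$. We claim that

$$
(L/m)^m\,w_\eta(m)^{1/2}\le(\gamma^{-1}a^{-\kappa})^m\qquad(1\le m<a). \tag{20}
$$

Indeed, with $v=a/m>1$, the logarithm of the left side divided by $m$ is at most

$$
\ln(1/\gamma)+\ln\ln a+\ln v-\kappa v(1+\ln m).
$$

The quantity $v(1+\ln m)$ is at least $v$ and at least $\ln a$, which proves (20). Each unmarked row contributes at most $L\cdot L^{-2}\le\gamma^{-1}a^{-\kappa}$. Each hub has $w_\eta(m_h)\le e^{-a(\ln a-C)}$.

Using $N\ln(L/N)\le r$, we find that the total weight $W_m$ of the patterns with the given occupations satisfies

$$
\frac1L\ln(\gamma^LW_m)\le\frac NL(\ln y-D)-y\Bigl(1-\frac C{\ln a}\Bigr)-\kappa\frac rL\ln a+o(1). \tag{21}
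$$

The first term is zero if $K=0$. Only the square root of $w_\eta$ has been used for columns that are not hubs.

*Comparison.* The right side of (21) is at most $-y/3-\kappa(r/L)\ln a+o(1)$, and there are at most $4^L$ occupation vectors. By (19), for a large constant $C_1$ we may discard all vectors with

$$
y+(r/L)\ln a>C_1(1+\gamma).
$$

Since $(1+\gamma)/\ln a\to0$, the remaining vectors have $r=o(L)$ and $y=o(\ln a)$. They have at most $r+L/a=o(L)$ occupied columns, so there are only $e^{o(L)}$ of them.

If $y<e^{-10}$, then $\gamma<1$ and $\Lambda\ge-2$, whereas (21) is below $-9$. These vectors are also negligible. For the others, (21) is at most $\ln y-y-D/2+o(1)$. Hence the upper bounds sum to at most $e^{o(L)}\hat Z$, and whp

$$
\ln(K\gamma)-K\gamma=\Lambda-o(1),\qquad D=o(1),\qquad r=o(L). \tag{22}
$$

By Pinsker's inequality, $\sum_h|m_h-L/K|=o(L)$. Lemma 4 then gives the estimate displayed in (i), in every regime of $\gamma$. If $\gamma\to0$, then $\Lambda\to-1$ and (22) forces $K\gamma\to1$. This proves (i).

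If $\gamma\to\infty$, then (22) forces $K=1$. If $\gamma\to\gamma_\infty\in(0,\infty)$, it forces $K$ to maximise $\ln K-\gamma_\infty K$. This gives the intervals in (ii), with two adjacent maximisers at each endpoint.

It remains to exclude columns of intermediate size when $\gamma_\infty>0$. Suppose that column $j$ is not a hub but has $X_j>L^{5/4}$. In the proof of (16) we may bound its column factor by the constant $e^{-V(L^{5/4})}$. This replaces $w_\eta(m_j)$ by $e^{Ca}L^{-a/4}$. The geometric mean of the two bounds replaces it by $w_\eta(m_j)^{1/2}e^{Ca}L^{-a/8}$.

So (21) still applies, with an extra factor $e^{Ca}L^{-a/8}$ in the weight. The probability that such a column exists is at most $e^{-\gamma L/8+o(L)}\to0$. Lemma 2 now shows that the network is in a $K$-hub state. ∎

### 4.7 Location of the transitions

*Proof of Theorem 4(iii).* By Section 4.6, whp the network is in a $j$-hub state with $j\in\{K,K+1\}$. Choose a set $T$ of $K+1$ columns containing the hubs, and fix all entries outside $T$. Row $k$ has $N_k=(\Delta+o(1))L$ particles in $T$.

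Designate $i\in\{K,K+1\}$ columns of $T$. Consider the fillings in which each row has one large entry, lying in a designated column, and $K$ other entries that are each at most $\Delta L/(4K)$. If those $K$ entries sum to $U$, then $\nu(N_k-U)/\nu(N_k)=1+O(U/L)$. Since $\nu$ has finite mean, the total $\nu$-weight of the row is $i\,\nu(N_k)(1+O(1/L))$. Put

$$
\Omega_i=i^L\prod_k\nu(N_k)\,\exp\bigl\{-a[\,i\,\psi(\Delta L/i)+(K+1-i)\psi(\rho_s)\,]\bigr\}.
$$

By (8), the fillings that give a $j$-hub state have total weight at most $\Omega_je^{o(a)}$.

Conversely, normalise the $\nu$-weights of the fillings above, for either value of $i$. Each designated column then has mean $(\Delta/i+o(1))L^2$, by symmetry. An undesignated column has mean $(\rho_s+o(1))L$, by dominated convergence. By Jensen's inequality and concavity of $V$, these fillings have total weight at least $\Omega_ie^{-o(a)}$ once the column factors are included.

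Finally, $\Omega_{K+1}/\Omega_K=e^{a\Theta_K}$. Summing over the polynomially many sets $T$, the less favoured state has probability at most $e^{-a|\Theta_K|+o(a)}$. ∎

## 5 Generalisations

Our results depend on the dynamics only through (7). They therefore apply to the preferential attachment dynamics of [7], with attachment factors $1/u^s(n+1)$ and $1/u^c(X+1)$ at the target.

At weak coupling, the proofs use only three properties of the link rate: $u^s(n)\ge1$ for $n\ge1$, $u^s(n)=1+O(1/n)$, and $f(n)\sim\text{const}\cdot n^{-b}$ with $b>2$. Theorems 3 and 4 hold for every such rate, with $\rho_s$ the mean of $\nu_1$. In particular, the thresholds $\ln(1+1/K)$ are the same throughout this class.

## 6 Conclusion

We have found the following phases of the network with both attractions present.

| Density and link attraction | Node attraction | Steady state |
|---|---|---|
| $\rho<\rho_c$ | $a/L\to c\ge0$ | fluid |
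| $b>2$, $\rho>\rho_s$ | $a$ constant | condensed links, no hub |
| $b>2$, $\rho>\rho_s$ | $1\ll a\ll L/\ln L$ | about $L/(a\ln a)$ mesoscopic hubs |
| $b>2$, $\rho>\rho_s$ | $a\sim\gamma_\infty L/\ln L$ | $K$ equal hubs, with $K$ maximising $\ln K-\gamma_\infty K$ |
| $b>2$, $\rho>\rho_s$ | $L/\ln L\ll a\ll L$ | one hub |
| $b+c>1$, $\rho>\rho_c$ | $a\sim cL$, $c>0$ | one hub |

We have not treated the critical surface $\rho=\rho_c$, or the degenerate point $(b,c)=(0,1)$ with $\rho>1$. The time needed to pass between states with different numbers of hubs also remains open.

## Appendices

### Appendix A. Proof of Theorem 1

Here $\bar z<1$. Concavity of $V$ gives $Z\ge q(M)^L$, and Section 4.2 gives $q(M)\bar z^M=\Xi e^{-o(L)}$. Hence $P\le e^{o(L^2)}Q^{\otimes L}$. By (11), we may choose $\epsilon_L\to0$ so slowly that $\epsilon_LL\to\infty$ and $P(X_1>\epsilon_LL^2)\le e^{-L}$.

Let $Z'(t)$ be the partition function of $L-1$ columns with row sums $t=(t_1,\dots,t_L)$, and let $P_t$ be the corresponding law. Call $t$ admissible if $0\le t_k\le M$ and $\sum_k(M-t_k)\le\epsilon_LL^2$. Writing $e_k$ for the $k$th unit vector, we claim that, uniformly over admissible $t$ and over $k$,

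$$
\frac{Z'(t-e_k)}{Z'(t)}=u(\rho)\,\zeta(t_k/L)+o(1). \tag{A.1}
$$

By (7), the left side is the $P_t$-mean of the hop rate averaged along row $k$.

To prove (A.1), first note that

$$
Z'(t)\ge e^{-LV(M)}\prod_kf^{*(L-1)}(t_k)\ge e^{L^2g(\rho)-o(L^2)}.
$$

Here we used that all but $o(L)$ rows have $t_k=(\rho+o(1))L$, and that each other row contributes at least $f(M)$. Thus $P_t\le e^{o(L^2)}Q^{\otimes(L-1)}$. By (11), with $P_t$-probability tending to one, all but $o(L)$ columns have sum $(\rho+o(1))L$. The same then holds for the column sums $Y_l$ taken without row $k$. Call such columns typical.

Pass to a subsequence along which $t_k/L\to x\le\rho$. If $x=0$, then (A.1) holds because the rates are bounded and only $o(L)$ sites of the row are occupied. Otherwise put $y=u(\rho)\zeta(x)\le\bar z<1$. Given the other rows, row $k$ consists of independent variables with laws

$$
\mu_l(n)\propto f(n)\,y^n\,e^{-[V(Y_l+n)-V(Y_l)]}, \tag{A.2}
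$$

conditioned to sum to $t_k$. Always $\mu_l(0)\ge1-y$, and $\mu_l\to\nu_{\zeta(x)}$ at typical columns.

The conditioning event has probability $e^{-o(L)}$. Indeed, for any $\epsilon>0$, choose a finitely supported law with mean $x$, positive at $0$ and $1$, whose relative entropy with respect to $\nu_{\zeta(x)}$ is below $\epsilon$. Consider the rows that vanish at atypical columns, sum to $t_k$, and have this empirical law up to $o(1)$. By Stirling's formula they have probability at least $e^{-\epsilon L-o(L)}$.

Under every $\mu_l$ the hop rate is bounded and has mean exactly $y$. By Hoeffding's inequality, a fixed deviation of its row average has probability at most $e^{-\kappa L}$, which remains negligible after conditioning. This proves (A.1).

Now consider the first column of the full array. Its law is

$$
P(\underline n)=Z^{-1}e^{-V(X)}\prod_kf(n_k)\,Z'(M\mathbf 1-\underline n).
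$$

For $X\le\epsilon_LL^2$, iterating (A.1) gives $Z'(M\mathbf 1-\underline n)/Z'(M\mathbf 1)\le(\bar z+o(1))^X$. The matching lower bound holds if also $\max_k n_k\le\sqrt L$. Summing over such columns with $X=M$, and using (13), gives $Z/Z'(M\mathbf 1)\ge\Xi e^{-o(L)}$. Therefore

$$
P(\underline n)\le e^{o(L+X)}Q(\underline n)\qquad(X\le\epsilon_LL^2).
$$

By (11), $P(|X_1/L-\rho|>\delta)\le e^{-\kappa L}$.

In the same range, (A.1) shows that raising $n_1$ by one multiplies $P(\underline n)$ by at most $\bar z+o(1)$. Hence $P(n_{11}\ge j)\le(\bar z+o(1))^j+e^{-L}$. Union bounds over columns and links complete the proof. ∎

### Appendix B. Proof of Lemma 2

**(a)** Fix a row $k$ and a candidate set $H$. There are polynomially many choices, so it suffices to bound the failure probability by a quantity smaller than every power of $1/L$.

Condition on the other rows, whose column sums are $Y_l$. On the event in the hypothesis,

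$$
Y_l\le L^{5/4}\quad(l\notin H),\qquad \sum_{l\notin H}|Y_l-\rho_cL|=o(L^2).
$$

In particular, some $h\in H$ has $Y_h\ge\kappa L^2$.

Let $\mu_l$ be the law (A.2) with $y=1$, restricted to $0\le n\le M$. The entries of row $k$ outside $H$ have law proportional to

$$
A\Bigl(M-\sum_{l\notin H}n_l\Bigr)\prod_{l\notin H}\mu_l(n_l),
$$

where $A(N)$ is the total relative weight of placing $N$ particles in $H$. It vanishes for $N<0$. For $0\le N\le M$ we have $L^{-C}\le A(N)\le L^C$; the lower bound comes from placing all $N$ particles in column $h$.

Since $\mu_l(n+1)/\mu_l(n)\le1/u^c(Y_l+M)$, the law $\mu_l$ is stochastically dominated by a geometric law with mean

$$
\max(Y_l+M,L)/a\le CL^{1/4}\ln L. \tag{B.1}
$$

So the probability that an entry exceeds $L^{2/5}$ is smaller than every power of $1/L$. When $c=0$, the law $\mu_l$ is also dominated by $\nu_1$.

If $Y_l/L\to\rho_c$, then $\mu_l\to\nu_{\zeta(\rho_c)}$. Its mean tends to $\rho_c$, by the geometric domination when $c>0$ and by the domination by $\nu_1$ when $c=0$. The same dominations show that the remaining $o(L)$ columns outside $H$ have total mean $o(L)$.

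Apply Hoeffding's inequality to the variables $\min(n_l,L^{2/5})$. Their sum differs from $\rho_cL$ by more than $\delta L$ with probability at most $e^{-\kappa L^{1/5}}$. In particular, the sum is at most $M$ with probability tending to one. Reweighting by $A$ therefore increases probabilities by at most a polynomial factor. This proves (a).

**(b)** Suppose $b>2$. Condition on all rows but one, which determine $H$, and on the entries of that row outside $H$. The column factors in $H$ vary by bounded multiples, so we may ignore them. The total weight of the fillings is at least $\kappa L^{-b}$. Fillings with two entries above $\delta L$ have weight $O(L^{-b}L^{1-b})$. Their probability is thus $O(L^{1-b})=o(1/L)$, and every row has a single large entry. When $|H|=1$ this is immediate from (a).

For the column sums we need

$$
Q(|X/L-\rho_c|>\delta)\le e^{-\kappa a},\qquad Q\bigl(\max_kn_k\le\Delta L/4\bigr)\to1. \tag{B.2}
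$$

For $c>0$, these follow from (12) and (13). At weak coupling, $Q$ has density $e^{-V(X)}/\xi$ with respect to $\mathbb P$. By (8) and (14), this density is at most $e^{-\kappa a}$ for $X>(\rho_s+\delta)L$. The lower deviation has $Q$-probability at most $e^{a\rho_s-\kappa L}$. The second claim follows from Harris's inequality.

Fix a column $l$. Consider arrays that have $l\notin H$ and the properties established so far. In each row, move the entry in column $l$ onto the largest entry. Let $\mathcal R$ be the set of resulting arrays, in which column $l$ is empty.

An array in $\mathcal R$ can be refilled with any column $\underline n$ satisfying $\max_k n_k\le\Delta L/4$, by taking the particles back from the largest entries. These entries remain the largest, so different choices give different arrays.

Refilling multiplies the weight in (7) by $\Xi\,Q(\underline n)$ and by a further factor between $1$ and $e^{CX/L}$. The reason is that $\ln u^s=O(1/L)$ at the large entries and $\ln u^c=O(1/L)$ in $H$. The arrays we started from have $X_l\le L^{5/4}$. Summing over $\mathcal R$, those with $|X_l/L-\rho_c|>\delta$ therefore have probability at most

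$$
\frac{e^{CL^{1/4}}\,Q(|X/L-\rho_c|>\delta)}{Q(\max_kn_k\le\Delta L/4)}=o(1/L),
$$

by (B.2) and $a\ge\kappa L/\ln L$. A union bound over $l$ completes the proof. ∎
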